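# Hurwitz Spaces as Ball Quotients: A Converse to the Theorem of Deligne and Mostow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a finite cover of a moduli space of pointed curves, of dimension at least two, can be the complement of a totally geodesic divisor in a ball quotient. In genus zero, hence for all Hurwitz spaces, the uniformization must be a hypergeometric one from the Deligne–Mostow list. In positive genus only the types $(1,2)$, $(1,3)$, $(2,0)$ and $(2,1)$ occur. So the dimension is at most $9$, with equality only for the Eisenstein ancestral example. Nothing is assumed about the cover, about arithmeticity, or about a period map. For the moduli spaces themselves the hypothesis on the boundary can be dropped. The main step is a descent of cone angles, which we deduce from the Hodge index theorem.

## 1 Introduction

When a moduli space $\mathcal M$ is uniformized by the complex ball $\mathbb B^d$, the statement usually has the form
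$$\mathcal M\;\cong\;\Gamma\backslash(\mathbb B^d\setminus\mathcal A),$$
where $\Gamma\subset PU(1,d)$ is a lattice and $\mathcal A$ is a union of hyperballs. The basic examples are due to Deligne and Mostow [DM, Mos1]. There $\mathcal M$ parametrizes $n\le 12$ points on $\mathbb P^1$, and the map to the ball is the hypergeometric map $HG_\mu$ attached to weights $\mu$ satisfying the condition $\Sigma INT$.

Doran [Dor] organized much of this list under two ancestral examples, and used Hurwitz spaces to find subball quotients of them. A Hurwitz space is a finite cover of the moduli space of its branch points, and there are infinitely many such covers in every dimension. One may therefore hope that they supply ball quotients beyond the reach of Deligne and Mostow, perhaps non-arithmetic ones of large dimension.

We show that no new uniformization of the above form arises this way. If a finite cover of the moduli space of $n\geq5$ points on $\mathbb P^1$ has one, then its map to the ball is $HG_\mu$ for some $\mu$ satisfying $\Sigma INT$ (Theorem 2). In positive genus only four types $(g,n)$ occur (Theorem 3). For the moduli orbifolds themselves, every realization as a Zariski open suborbifold of a ball quotient has the above form, so the same conclusions hold with no hypothesis on the boundary (Theorem 4).

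Earlier converse results fix either the differential equation or the compactification. Mostow [Mos2] assumes the monodromy is hypergeometric and determines when it is discrete. Couwenberg, Heckman and Looijenga [CHL] show that Dunkl systems on the braid arrangement are hypergeometric. For the complete quadrilateral, the weights can be recovered from the proportionality relations of Hirzebruch and Höfer [BHH], which are also our starting point. Tan [Tan] classifies a class of ball quotient structures on $\mathbb P^2$. Nakano and Matsukawa [NM] prove that GIT quotients of $n\ge9$ ordered points are not Baily–Borel compactifications of arithmetic ball quotients. They allow branching in the interior, which we do not. In the other direction, Deroin and Marché [DeM] obtain uniformizations of types $(1,2)$, $(1,3)$ and $(2,1)$ from quantum representations.

Our results have two limitations. For a general cover we require the whole boundary to be totally geodesic. The Hurwitz spaces of [Dor] have extra boundary divisors, where free branch points collide, and we do not classify examples of that kind. In type $(1,3)$ we show that there are at most five uniformizations, but we do not construct them.

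Section 2 fixes definitions and recalls the Deligne–Mostow theorem.

Section 3 shows that the compactification by stable curves equals the wonderful compactification of the arrangement. Pants decompositions then acquire the structure of forests, which already excludes almost every type of positive genus.

Section 4 contains the main step. A cover has many divisors over each boundary divisor of the moduli space, and each has its own cone angle. Proportionality gives linear equations for these angles. The Hodge index theorem shows that every solution comes from the moduli space.

Section 5 recovers the weights and proves the classification.

Throughout, $d=3g-3+n\ge2$.

## 2 Uniformization after Deligne and Mostow

### 2.1 Background on moduli orbifolds

Let $T=T_{g,n}$ be the Teichmüller space of a surface of genus $g$ with $n$ marked points. Let $\mathrm{Mod}$ be the mapping class group, which may permute the points, and let $\mathrm{PMod}$ be the pure subgroup. A *loop* is an isotopy class of essential simple closed curves, and $\tau_\gamma$ is the Dehn twist about the loop $\gamma$. If $\gamma$ encloses exactly two marked points, $\tau_\gamma^{1/2}$ is the half twist. Marked points count as holes of subsurfaces. We use standard facts on mapping class groups as in [FM].

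For $G\subset\mathrm{Mod}$ of finite index, let $H=G\backslash T$, regarded as an effective orbifold. Each component of a Hurwitz space of covers of $\mathbb P^1$, taken modulo $PGL_2(\mathbb C)$, has this form with $g=0$.

The hyperelliptic involution identifies $T_{1,2}$ with $T_{0,5}$ and $T_{2,0}$ with $T_{0,6}$, compatibly with the groups up to finite index. Until Section 5.3 we treat these two types as genus zero.

**Definition 1.** An *arrangement uniformization* of $H$ is an algebraic isomorphism of orbifolds $H\cong\Gamma\backslash(\mathbb B^d\setminus\mathcal A)$. Here $\Gamma\subset PU(1,d)$ is a lattice, and $\mathcal A$ is a $\Gamma$-invariant union of hyperballs whose image in $\Gamma\backslash\mathbb B^d$ is Zariski closed. The *developing map* is the resulting universal covering $T\to\mathbb B^d\setminus\mathcal A$. Two uniformizations are *equivalent* if their developing maps differ by an automorphism of the ball.

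Replacing $\Gamma$ by a subgroup of finite index shrinks $G$ and does not change the developing map.

**Lemma 1.** *An arrangement uniformization is determined up to equivalence by the set of meridians of its hyperballs, as a subset of $\mathrm{Mod}$.*

*Proof.* The meridians generate $N=\pi_1(\mathbb B^d\setminus\mathcal A)$, and $\mathbb B^d\setminus\mathcal A=N\backslash T$. An isomorphism between two such complements extends to the balls by the Riemann extension theorem. ∎

### 2.2 Condition $\Sigma INT$

**Condition $\Sigma INT$.** The weights satisfy $0<\mu_i<1$ and $\sum\mu_i=2$. Whenever $i\ne j$ and $\mu_i+\mu_j<1$, either $(1-\mu_i-\mu_j)^{-1}\in\mathbb Z$, or $\mu_i=\mu_j$ and $(1-\mu_i-\mu_j)^{-1}\in\frac12\mathbb Z$.

**Theorem 1** ([DM, Mos1, Thu]). *Let $\mu$ satisfy $\Sigma INT$, and let $G_\mu\subset\mathrm{Mod}$ be the subgroup preserving the weights. Then $HG_\mu$ is the developing map of an arrangement uniformization of $G_\mu\backslash T_{0,n}$. Its meridians are the elements $\tau_\gamma^{1/(1-\mu_i-\mu_j)}$, where $\gamma$ encloses two points $i,j$ with $\mu_i+\mu_j<1$.*

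There are finitely many such $\mu$ with $n\ge5$, and for $n\ge7$ the lattices are arithmetic [Mos2, Thu].

**Example.** Take $\mu=(3,3,3,3,3,3,2)/10$, and remove only the mirrors on which two of the first six points collide. The remaining mirrors have order two. What is left is the orbifold $\mathcal M_{2,1}$, with the order two locus as its Weierstrass divisor.

## 3 Two Compactifications

Fix an arrangement uniformization. Passing to finite index, assume that $\Gamma$ is torsion-free with unipotent cusp groups. Put $X=\Gamma\backslash\mathbb B^d$. Let $X^*$ be its compactification by cusps, and $\overline X$ the smooth toroidal compactification. Both are projective, and the cusp divisors of $\overline X$ are disjoint abelian varieties [Mok].

### 3.1 Stable curves and cone angles

Let $\overline H$ be the normalization of $\overline M_{g,n}/S_n$ in $H$. Locally it is the quotient of a polydisc by a finite group acting freely off the coordinate hyperplanes that make up the boundary. So $\overline H$ is $\mathbb Q$-factorial and klt, and $(\overline H,\partial\overline H)$ is log canonical. By the Borel–Kobayashi extension theorem [Kob, Ch. 6], applied on these polydiscs, the inclusion of $H$ in $X$ extends to a morphism $f:\overline H\to X^*$.

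Each loop $\gamma$ determines a boundary divisor $\delta_\gamma$ of $\overline H$.

**Definition 2.** At a general point of $\delta_\gamma$, let $t$ be the parameter that smooths the node. The *angle* $a(\gamma)$ is the positive rational number for which $t^{a(\gamma)}$ is a local equation of $\delta_\gamma$.

If $\gamma$ is nonseparating or encloses two points, the meridian of $\delta_\gamma$ is $\tau_\gamma^{1/a(\gamma)}$. In the first case $1/a(\gamma)\in\mathbb Z$. In the second $1/a(\gamma)\in\frac12\mathbb Z$, and if it is not an integer then the meridian transposes the two points.

### 3.2 Background on wonderful models

The divisor $\overline X\setminus H$ is locally an arrangement of linear hyperplanes. Near a cusp divisor, its other branches are pulled back from translates of abelian hypersurfaces of that divisor.

A *flat* is an intersection of local branches. It is *irreducible* if the arrangement normal to it is not a product. No irreducible flat is properly contained in a cusp divisor.

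Let $b:W\to\overline X$ be obtained by blowing up the irreducible flats in order of increasing dimension. We use the following local facts from De Concini and Procesi [DCP]. Strata are always taken with their branches labelled, so they are smooth.

1. The boundary $\partial W$ has normal crossings, and its branches correspond to the irreducible flats.

2. At a *vertex*, meaning a point on $d$ branches, the $d$ flats form a forest. The *parent* of a flat is the largest of these flats properly contained in it. A flat of codimension $c$ has $c-1$ descendants.

3. Keep some of the branches at a vertex and discard the others. The resulting stratum is a fiber bundle. Its base is a wonderful model of the intersection $Z$ of the kept flats, with $Z=\overline X$ if none is kept. Its fiber is a product of wonderful models of projective spaces, one for each kept flat. Each discarded flat adds one dimension to the factor of its nearest kept ancestor, or to the base if it has no kept ancestor.

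4. Near a fiber of $b$, the bundle $\Omega^1_W(\log\partial W)$ is generated by pull-backs of holomorphic forms and of the forms $d\ell/\ell$, where $\ell$ defines a branch.

The complement of an irreducible projective arrangement has nonzero Euler characteristic [Cr]. On its wonderful model the logarithmic cotangent bundle is thus globally generated with nonzero top Chern class. So the log canonical class of that model is big.

The next argument is in the spirit of Hacking, Keel and Tevelev [HKT].

**Proposition 1.** *The identity of $H$ extends to an isomorphism $W\cong\overline H$.*

*Proof.* A family of smooth pointed curves over the complement of a normal crossing divisor extends to a stable family after a local Kummer base change [dJO, Moc]. So the identity extends to a morphism $p:W\to\overline H$.

The fibers of a resolution of a klt variety are rationally chain connected [HM]. A fiber of $p$ maps to a point of $X^*$, because $f$ is a morphism. Its image in $\overline X$ is therefore a point or lies in an abelian variety, and in the latter case it is again a point. Thus $b$ contracts every fiber of $p$. By fact 4, $K_W+\partial W$ is $p$-nef.

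Since $(\overline H,\partial\overline H)$ is log canonical,
$$K_W+\partial W=p^*(K_{\overline H}+\partial\overline H)+E$$
with $E$ effective and exceptional. The negativity lemma gives $E=0$.

Suppose $p$ contracts the divisor lying over a flat $F$. Then a general fiber $\Phi$ of this divisor over $F$ is covered by $p$-contracted curves. The class $K_\Phi+\partial\Phi=(K_W+\partial W)|_\Phi$ has degree zero on them, although it is big. This contradiction shows that $p$ contracts no divisor. As $\overline H$ is $\mathbb Q$-factorial, $p$ is an isomorphism. ∎

We say that $\gamma$ is of *mirror*, *cusp* or *point type* if the flat of $\delta_\gamma$ is a hyperball, a cusp divisor or a point. A flat of intermediate dimension has none of these types.

### 3.3 Pants decompositions as forests

The local fundamental groups of $H$ along $\partial W$ are abelian and contain powers of the twists about the pinched loops. So they do not permute those loops. A pants decomposition therefore determines a vertex of $W$, and its loops correspond to the branches there. In particular its loops form a forest.

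Two loops are *siblings* if they have the same parent or are both roots. They are *adjacent* if they bound a common pair of pants. At most one loop of the decomposition has cusp type, and it is a root without children.

**Lemma 2.** *Let $e,e'$ be distinct loops of a pants decomposition, and let $S$ be the surface stratum obtained by discarding them.*

1. *If $e,e'$ are adjacent, they are siblings or one is the parent of the other.*
2. *The converse holds, except possibly when both are roots and a third loop has cusp type.*
3. *If $e,e'$ are adjacent, $S$ is a blow-up, at distinct points off the cusp curves, of $\mathbb P^2$, an abelian surface, or a toroidal compactification of a ball quotient. Its boundary consists of exceptional curves, cusp curves, and strict transforms of geodesic curves, which we call lines. The curve cut out by $\delta_e$ is exceptional if $e$ is the parent of $e'$, a cusp curve if $e$ has cusp type, and a line otherwise.*

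*Proof.* The normal bundle of $\delta_e$ is a positive multiple of $-\psi'-\psi''$, where $\psi',\psi''$ are the cotangent lines at the node. So the curve cut on $S$ by $\delta_e$ has negative normal degree if $e,e'$ are adjacent. If they are not adjacent, every boundary curve of $S$ has normal degree zero.

Suppose $e,e'$ are neither siblings nor parent and child. By fact 3 they contribute to different factors. Then $S$ is a $\mathbb P^1$-bundle, and one of the two boundary curves through the vertex is a fiber. Hence $e,e'$ are not adjacent.

Otherwise they contribute to the same factor. In that factor two siblings cut out two curves, while a parent and child cut out a point and a curve through it. This gives the description in (3). If all boundary curves have normal degree zero, there are no exceptional or cusp curves. Geodesic curves have positive normal degree in $\mathbb P^2$ and negative normal degree in a ball quotient. So $S$ is then abelian, which is the exception in (2). ∎

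**Lemma 3.** *Suppose $e$ is adjacent to two loops $e',e''$ which are not adjacent to each other, and neither is a child of $e$. Then all three are roots. Moreover some loop $c\ne e',e''$ has cusp type and is adjacent to every other root.*

*Proof.* Each of $e',e''$ is the parent or a sibling of $e$. So they are themselves siblings, or parent and child. They must fall under the exception in Lemma 2(2). The last assertion is Lemma 2(2) applied to $c$. ∎

**Corollary 1.** *If a separating loop has mirror type, one of its sides is a pair of pants.*

*Proof.* Otherwise it is adjacent to loops $e',e''$ on opposite sides, in any pants decomposition containing it. It has no children. Lemma 3 then gives another loop adjacent to both $e'$ and $e''$, which is impossible. ∎

**Proposition 2.** *If $g\ge1$, then $2g-2+n\le3$.*

*Proof.* Suppose $N=2g-2+n\ge4$. Take a cycle with $N$ vertices, double $g-1$ pairwise disjoint edges, and attach a leg at each of the other $n$ vertices. This is the dual graph of a pants decomposition of type $(g,n)$.

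Among the $N$ edges of the original cycle, choose one with the most ancestors. Lemma 3 applies to it and its two neighbors in the cycle. Hence it is a root, and so are all $N$ edges. Then some edge of the graph shares a vertex with every edge of the cycle. This is false for $N\ge4$. ∎

## 4 Descent of Cone Angles

### 4.1 Proportionality

Let $S$ be as in Lemma 2(3). For a boundary curve $B$, put $\varepsilon(B)=1$, $-1$ or $0$ according as $B$ is a line, an exceptional curve or a cusp curve. Let $N(B)$ be the degree of its normal bundle, and let $B^\circ$ be the complement in $B$ of the crossings of the boundary. For a puncture $x$ of $B^\circ$, let $B_x$ be the other branch through $x$.

The following is the relative proportionality of [BHH], in a form common to the three geometries.

**Lemma 4.** $\displaystyle -\chi(B^\circ)=\sum_x\varepsilon(B_x)-2\,\varepsilon(B)\,N(B).$

*Proof.* Exceptional curves and cusp curves meet only lines. For them the formula says $\chi(B)=2$ and $\chi(B)=0$ respectively.

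Let $B$ be a line, with $l$ crossings by lines and $k$ by exceptional curves. Before the blow-up its normal degree is $N(B)+k$. This equals half the Euler characteristic of $B$ with its cusps removed. In $\mathbb P^2$ and in an abelian surface this is clear. In a ball quotient it follows by adjunction, since the log canonical class has degree $-\frac32\chi(B\setminus\text{cusps})$ on a geodesic curve. So $\chi(B^\circ)+l+k=2N(B)+2k$, as required. ∎

### 4.2 The Hodge index argument

The boundary of $\overline M_{0,5}$ consists of ten $(-1)$-curves $D_{ij}$. Two distinct ones meet exactly when their index pairs are disjoint.

Let $q:\widehat S\to\overline M_{0,5}$ be a connected normal finite cover, unramified over $M_{0,5}$. It has cyclic quotient singularities, and distinct curves over the same $D_{ij}$ are disjoint. For a curve $C$ over $D$, let $\widetilde C$ be $C$ taken with its multiplicity in $q^*D$. Define $w(C)>0$ by $q_*\widetilde C=w(C)D$. Then $\widetilde C^2=-w(C)$, and $\widetilde C\cdot q^*D'=w(C)$ for each of the three curves $D'$ meeting $D$.

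**Lemma 5.** *Suppose real numbers $\theta(C)$ satisfy*
$$w(C)=2\,\theta(C)\,w(C)+\sum_{C'\ne C}\theta(C')\,\widetilde C\cdot\widetilde C' \tag{1}$$
*for every boundary curve $C$. Then there are $\nu_1,\dots,\nu_5$ with sum $2$ such that $\theta(C)=1-\nu_i-\nu_j$ for every $C$ over $D_{ij}$.*

*Proof.* Let $\bar\theta(D)$ be the $w$-weighted mean of $\theta$ over the curves above $D$. Summing (1) over these curves gives
$$1=2\,\bar\theta(D)+\sum_{D'\text{ meeting }D}\bar\theta(D'). \tag{2}$$
The incidence graph of the $D_{ij}$ is the Petersen graph, whose eigenvalue $-2$ has multiplicity four. So the solutions of (2) form an affine space of dimension four. The functions $1-\nu_i-\nu_j$ with $\sum\nu_i=2$ are solutions and also form such a space. Hence $\bar\theta$ is one of them.

It remains to show that $u=\theta-\bar\theta$ vanishes. Put
$$\alpha=\sum_C w(C)\,u(C)^2,\qquad \beta=\sum_{C\ne C'}u(C)\,u(C')\,\widetilde C\cdot\widetilde C',$$
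the second sum being over ordered pairs. By (2), the pull-back of $\bar\theta$ satisfies (1), so $u$ satisfies the homogeneous equation. Multiplying that equation by $u(C)$ and summing gives $\beta=-2\alpha$.

For $k=1,\dots,5$ and $C$ over $D_{ij}$, set $\eta_k(C)=1$ if $k\in\{i,j\}$, and $\eta_k(C)=-1$ otherwise. Consider the divisors
$$Z_k=\sum_C\eta_k(C)\,u(C)\,\widetilde C.$$
Since $u$ has mean zero over each $D_{ij}$, we have $q_*Z_k=0$. So $Z_k$ is orthogonal to the pull-back of an ample class, and the Hodge index theorem gives $Z_k^2\le0$.

If $C\neq C'$ meet, their index pairs are disjoint, so $\sum_k\eta_k(C)\eta_k(C')=-4+1=-3$. Therefore
$$0\ \ge\ \sum_kZ_k^2=-5\alpha-3\beta=\alpha.$$
Hence $u=0$. ∎

Now let $P$ be a five-holed sphere in our surface, and fix a pants decomposition of its complement. This determines a stratum $S$ as in Lemma 2(3). Each loop $\gamma$ in $P$ gives a boundary curve $B_\gamma$ of $S$. Put
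$$\theta(\gamma)=\varepsilon(B_\gamma)\,a(\gamma).$$

**Proposition 3.** *There are numbers $\nu_1,\dots,\nu_5$ with sum $2$, attached to the holes of $P$, such that $\theta(\gamma)=1-\nu_i-\nu_j$ for every loop $\gamma$ in $P$ enclosing the holes $i,j$.*

*Proof.* The interior of $S$ is a free quotient of $T_{0,5}$. Indeed, the local fundamental groups along it are generated by meridians, and these act trivially on the stratum. So it has a finite unramified cover in common with $M_{0,5}$. Normalizing, we obtain finite maps $r:\widehat S\to S$ and $q:\widehat S\to\overline M_{0,5}$.

Let $C\subset\widehat S$ lie over $B_\gamma$. By the definition of the angle, a local equation of $B_\gamma$ pulls back to an equation of $a(\gamma)\widetilde C$. Multiplying Lemma 4 by the degree of $C\to B_\gamma$ therefore gives
$$-\chi(C^\circ)=\sum_{C'\ne C}\theta(C')\,\widetilde C'\cdot C-2\,\theta(C)\,\widetilde C\cdot C.$$
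Since $\chi(M_{0,4})=-1$, the left side is the degree of $q|_C$. Multiply by the multiplicity of $C$ in $\widetilde C$. The result is (1), so Lemma 5 applies. ∎

We also record the analogous count on a one-dimensional stratum $B$ belonging to a four-holed sphere. Give each of its punctures the angle of the corresponding loop, counting cusps as zero. Suppose these numbers depend only on the corresponding boundary point of $\overline M_{0,4}$, with values $t_1,t_2,t_3$. Counting punctures on a common cover of $B^\circ$ and $M_{0,4}$ shows that
$$\chi(B\setminus\text{cusps})\ \text{ is a positive multiple of }\ t_1+t_2+t_3-1. \tag{3}$$

## 5 Classification

### 5.1 Hurwitz spaces: recovering the weights

Assume $g=0$.

**Lemma 6.** *Each loop $\gamma$ not of cusp type has a distinguished side, its light side, with the following property. In every pants decomposition containing $\gamma$, the descendants of $\gamma$ are exactly the loops on that side.*

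*Proof.* Fix a pants decomposition. By Lemma 2, the descendants of $\gamma$ are connected under adjacency, and none is adjacent to a non-descendant other than $\gamma$. The loops on either side of $\gamma$ are also connected under adjacency. So the descendants, if there are any, fill one side. If there are none, Corollary 1 gives a side containing no loops.

We check that the side does not depend on the decomposition. For mirror and point type it is determined by its number of loops, which is $0$ or $d-1$. In the remaining case, $\delta_\gamma$ is finitely covered by a product of moduli spaces of the two sides. The map $b$ contracts one fiber in the direction of the light side, by fact 3, and hence all such fibers. It cannot contract both directions, because the flat is not a point. ∎

Give the light side of $\gamma$ the *mass* $m=1-a(\gamma)$, and the other side the mass $1+a(\gamma)$. If $\gamma$ has cusp type, give both sides mass $1$.

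Let $\gamma,\gamma'$ be disjoint loops in a five-holed sphere $P$. By Lemmas 2 and 6, $B_\gamma$ is exceptional exactly when $\gamma'$ lies on the light side of $\gamma$. The side of $\gamma$ containing two holes $i,j$ of $P$ is the one not containing $\gamma'$. So in every case its mass is $1-\theta(\gamma)$, and Proposition 3 gives
$$m(\text{side containing the holes } i,j)=\nu_i+\nu_j. \tag{4}$$

**Proposition 4.** *There are weights $\mu_i$, with $0<\mu_i<1$ and $\sum\mu_i=2$, such that the mass of any side is the sum of the weights of its marked points.*

*Proof.* We first show that the mass of a side depends only on its set $A$ of marked points. The group $\mathrm{PMod}$ is transitive on loops cutting off $A$. Place the points in convex position with those of $A$ consecutive, and let $\gamma$ be the convex loop around $A$.

The twists about the loops around the chords generate $\mathrm{PMod}$. Each of these loops misses $\gamma$ or meets it twice. So for a generator $\tau$, either $\tau\gamma=\gamma$, or $\gamma$ and $\tau\gamma$ lie in a common four-holed sphere. In the latter case they lie in a five-holed sphere and enclose the same holes. The same is true of $h\gamma$ and $h\tau\gamma$ for every $h\in\mathrm{PMod}$. By (4) their masses agree. We may thus write $m(A)$ for $2\le|A|\le n-2$.

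Apply (4) to the partition into four single points and the rest. This gives
$$m(ij)+m(kl)=m(ik)+m(jl).$$
Hence $\mu_i=\frac12\big(m(ij)+m(ik)-m(jk)\big)$ is independent of $j,k$, and $m(ij)=\mu_i+\mu_j$.

If $A,B,C$ are disjoint nonempty sets omitting at least two points, (4) and $\sum\nu_i=2$ give
$$2\,m(A\cup B\cup C)=m(A\cup B)+m(A\cup C)+m(B\cup C).$$
By induction $m(A)=\sum_{i\in A}\mu_i$. Opposite sides have total mass $2$, so $\sum\mu_i=2$.

Finally fix $i$. A general fiber of the map forgetting the $i$th point degenerates to a union of one-dimensional strata. These belong to partitions of the form $\{i\},A_1,A_2,A_3$. The map $f$ does not contract the preimage of the general fiber. So it is nonconstant on some stratum $B$ of $W$ belonging to such a partition.

With its cusps removed, $B$ maps nonconstantly to $X$, and so has negative Euler characteristic. By (3),
$$1>\sum_{k=1}^3|1-\mu_i-m(A_k)|\ \ge\ |3-3\mu_i-(2-\mu_i)|=|1-2\mu_i|.$$
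Thus $0<\mu_i<1$. ∎

**Theorem 2.** *Let $n\geq5$, and let $H=G\backslash T_{0,n}$ with $G$ of finite index in $\mathrm{Mod}$. Every arrangement uniformization of $H$ is equivalent to the one given by $HG_\mu$, for some $\mu$ satisfying $\Sigma INT$. In particular $n\le12$, with equality only for $\mu=(\frac16,\dots,\frac16)$.*

*Proof.* Take $\mu$ from Proposition 4. A loop has mirror type exactly when it has a light side containing just two marked points. This happens exactly when it encloses points $i,j$ with $\mu_i+\mu_j<1$, and then $a(\gamma)=1-\mu_i-\mu_j$.

We know that $1/a(\gamma)\in\frac12\mathbb Z$. If it is not an integer, an element of $G$ transposes $i$ and $j$. Masses are $G$-invariant, so then $\mu_i=\mu_j$. Thus $\Sigma INT$ holds. The meridians are those of Theorem 1, and Lemma 1 gives the equivalence.

For a loop of mirror type, $1/a(\gamma)$ exceeds $1$ and so is at least $\frac32$. Hence $\mu_i+\mu_j\ge\frac13$ for all $i\ne j$. The mean of these sums is $4/n$, which gives the last assertion. ∎

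### 5.2 Positive genus

**Theorem 3.** *Suppose $g\ge1$ and $H$ has an arrangement uniformization. Then one of the following holds.*

1. *The type is $(1,2)$ or $(2,0)$, and the uniformization is hypergeometric on $T_{0,5}$ or $T_{0,6}$, as in Theorem 2.*
2. *The type is $(1,3)$. There are at most five equivalence classes. They are distinguished by the common angle $1/p$ of the nonseparating loops, where $p\in\{4,5,6,8,12\}$.*
3. *The type is $(2,1)$, and the uniformization is equivalent to the Example of Section 2.2.*

*Proof.* Proposition 2 gives the list of types, and (1) is Theorem 2.

We begin with an observation. Suppose the loops of a pants decomposition are pairwise adjacent. By Lemma 2(1), either all are roots or one is the parent of all the others. So each has mirror, cusp or point type, and is a parent exactly when it has point type. Put $s(\gamma)=a(\gamma)$, $0$ or $-a(\gamma)$ accordingly. Then $\theta=s$ for these loops in the surface strata through this vertex.

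*Type $(1,3)$.* Call three disjoint nonseparating loops $x,y,z$ a *necklace*. The observation applies to necklaces. It also applies to two disjoint nonseparating loops together with a loop enclosing two points. Cutting along a nonseparating loop $x$ gives a five-holed sphere $P_x$. Proposition 3 attaches numbers $\nu_+,\nu_-$ to the two sides of $x$, and $\nu_1,\nu_2,\nu_3$ to the marked points.

The group $\mathrm{PMod}$ is generated by the twists about a necklace $x,y,z$ and about one loop meeting each of them once. Given $i,j$, there is a loop $\gamma$ enclosing these two points which meets only one of the four, say $z$. Then $\gamma$ and $\tau_z\gamma$ lie in $P_x$ and enclose the same holes. As in Proposition 4, $s$ is constant on the loops enclosing $i,j$. Its value there is $1-\nu_i-\nu_j$. So $\nu_1,\nu_2,\nu_3$ do not depend on $x$.

Suppose the point $k$ lies between $y$ and $z$ in a necklace, and let $i,j$ be the other two points. Computing in $P_x$,
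$$s(y)+s(z)=2-\nu_+-\nu_--\nu_i-\nu_j=\nu_k.$$
The three equations of this kind give $2s(x)=\nu_i+\nu_j-\nu_k$. For fixed $x$, any of the three points can play the role of $k$. So the $\nu_i$ have a common value $\nu$, and $s=\nu/2$ on all nonseparating loops.

Every necklace contains a loop of mirror type. Hence all nonseparating loops have mirror type, with one angle $1/p$ where $p\in\mathbb Z$. Loops enclosing two points have $s=1-4/p$. By Corollary 1 no other loop has mirror type. So $p$ determines the meridians, and by Lemma 1 the uniformization.

The stratum $\delta_x\cap\delta_y$ maps onto a geodesic curve of $\overline X$. So (3) gives $2/p+|1-4/p|<1$, that is, $p\ge4$. If $p>4$, then $(1-4/p)^{-1}\in\frac12\mathbb Z$. This leaves $p=5,6,8,12$.

*Type $(2,1)$.* Take three disjoint nonseparating loops which cut the closed surface into two pairs of pants. Add a fourth, parallel to one of them across the marked point. These four are pairwise adjacent, and every nonseparating loop belongs to such a set. By the observation, some nonseparating loop $x$ has mirror type.

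The interior of $\delta_x$ is then an arrangement complement of type $(1,3)$. By Proposition 1 its wonderful model is $\delta_x$. A nonseparating loop disjoint from $x$ has the same type and angle in $\delta_x$ as in $W$. By the previous case, all loops $y$ disjoint from $x$, with $x\cup y$ nonseparating, have mirror type and a common angle.

The graph on nonseparating loops with these pairs $\{x,y\}$ as edges is connected, and each edge lies in a triangle. So all nonseparating loops have mirror type and one angle $1/p$.

A loop parallel to $x$ across the marked point encloses two holes of the surface cut along $x$. Hence $1/p=1-4/p$, and $p=5$. No separating loop has mirror type, by Corollary 1. Lemma 1 now shows that there is only one equivalence class. ∎

**Corollary 2.** *As $g$, $n$ and $G$ vary, the lattices of arrangement uniformizations fall into finitely many commensurability classes. They satisfy $d\le9$, and they are arithmetic when $d\ge4$.*

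### 5.3 Moduli spaces: removing the hypothesis on the boundary

**Theorem 4.** *Suppose $G\supset\mathrm{PMod}$. Then every algebraic isomorphism of $H$ with a Zariski open suborbifold of a finite volume ball quotient is an arrangement uniformization.*

*Proof.* Let $\mathcal A\subset\mathbb B^d$ be the preimage of the complement of $H$. We have a universal covering $T\to\mathbb B^d\setminus\mathcal A$ and a surjection $\rho:G\to\Gamma$.

Suppose $\mathcal A$ has codimension at least two near some point $z\in\mathcal A$. Its complement in a small ball about $z$ is simply connected, so the covering has a section there. Since $T$ is Stein, the section extends over $z$. This puts $z$ in the image of $T$, a contradiction. So $\mathcal A$ is a divisor.

Let $Z$ be a component of $\mathcal A$. Its image in $\Gamma\backslash\mathbb B^d$ is birational to a boundary divisor $\delta_\gamma$, under the morphism from $\overline H$ to the compactified ball quotient. For a suitable choice of $\gamma$ in its orbit, $\rho(\tau_\gamma)$ fixes $Z$ pointwise. If $\rho(\tau_\gamma)\ne1$, then $Z$ is a hyperball, as desired. Suppose instead that $\rho$ kills $\tau_\gamma$, and hence all its $\mathrm{PMod}$-conjugates. There are three cases.

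If $\gamma$ is nonseparating, these conjugates generate $\mathrm{PMod}$. Then $\Gamma$ is finite, which is absurd.

If $\gamma$ encloses two points, the two corresponding point-pushing subgroups commute modulo these conjugates. Their images are commuting normal subgroups of the Zariski dense group $\rho(\mathrm{PMod})$, so one of them is trivial. The developing map is then single-valued and bounded on the fibers of a forgetful map. It is therefore constant on them, although it is a local isomorphism.

Otherwise $\gamma$ separates and both sides have moduli. Since $\delta_\gamma$ is not contracted, some product of two smooth algebraic curves maps generically finitely to a torsion-free cover of the ball quotient. Their fundamental groups have commuting images in $\Gamma$, so one image is virtually nilpotent. By Deligne's semisimplicity theorem [Del, §1], the uniformizing variation of Hodge structure splits into rank one pieces on a finite cover of that curve. So the map is constant on the curve, again a contradiction. ∎

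**Corollary 3.** *For $3g-3+n\ge2$, the orbifold $\mathcal M_{g,n}$ is a Zariski open suborbifold of a finite volume ball quotient if and only if either $g=0$ and $n\le8$, or*
$$(g,n)\in\{(1,2),\ (1,3),\ (2,0),\ (2,1)\}.$$

*Proof.* Apply Theorems 2, 3 and 4. For $g=0$ and $G=\mathrm{PMod}$ there are no half twists. So $\mu_i+\mu_j\ge\frac12$ for all pairs, and $n\le8$.

Conversely, the Gaussian ancestral weights $(\frac14,\dots,\frac14)$ and their descendants by collision give $g=0$ and $5\le n\le8$. Five and six equal weights give the types $(1,2)$ and $(2,0)$. The Example gives $(2,1)$. Deroin and Marché [DeM] construct a complex hyperbolic structure on an orbifold compactification of $\mathcal M_{1,3}$. ∎

## References

[BHH] G. Barthel, F. Hirzebruch, T. Höfer, *Geradenkonfigurationen und algebraische Flächen*, Vieweg, 1987.

[CHL] W. Couwenberg, G. Heckman, E. Looijenga, Geometric structures on the complement of a projective arrangement, *Publ. Math. IHÉS* 101 (2005).

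[Cr] H. Crapo, A higher invariant for matroids, *J. Combin. Theory* 2 (1967).

[DCP] C. De Concini, C. Procesi, Wonderful models of subspace arrangements, *Selecta Math.* 1 (1995).

[dJO] A. J. de Jong, F. Oort, On extending families of curves, *J. Algebraic Geom.* 6 (1997).

[Del] P. Deligne, Un théorème de finitude pour la monodromie, in *Discrete Groups in Geometry and Analysis*, Birkhäuser, 1987.

[DM] P. Deligne, G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, *Publ. Math. IHÉS* 63 (1986).

[DeM] B. Deroin, J. Marché, Toledo invariants of topological quantum field theories, arXiv:2207.09952.

[Dor] B. R. Doran, Hurwitz spaces and moduli spaces as ball quotients via pull-back, arXiv preprint, 2004.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton, 2012.

[HKT] P. Hacking, S. Keel, J. Tevelev, Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces, *Invent. Math.* 178 (2009).

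[HM] C. Hacon, J. McKernan, On Shokurov's rational connectedness conjecture, *Duke Math. J.* 138 (2007).

[Kob] S. Kobayashi, *Hyperbolic Complex Spaces*, Springer, 1998.

[Moc] S. Mochizuki, Extending families of curves over log regular schemes, *J. Reine Angew. Math.* 511 (1999).

[Mok] N. Mok, Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume, in *Perspectives in Analysis, Geometry, and Topology*, Birkhäuser, 2012.

[Mos1] G. D. Mostow, Generalized Picard lattices arising from half-integral conditions, *Publ. Math. IHÉS* 63 (1986).

[Mos2] G. D. Mostow, On discontinuous action of monodromy groups on the complex $n$-ball, *J. Amer. Math. Soc.* 1 (1988).

[NM] R. Nakano, H. Matsukawa, Weighted configurations and the nonexistence of arithmetic ball quotient compactifications, arXiv:2610.23228.

[Tan] C. Tan, The complex projective plane as a ball quotient, arXiv:2607.18710.

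[Thu] W. Thurston, Shapes of polyhedra and triangulations of the sphere, *Geom. Topol. Monogr.* 1 (1998).
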